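\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\Lb}{\Lambda_\beta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{Sharp nucleation times for\\ two-dimensional Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a lattice gas with binding energy $-U<0$ and activation energy $\Delta>0$ on a two-dimensional torus $\Lb$ of volume $\ee^{\Theta\beta}$, evolving under Kawasaki dynamics at inverse temperature $\beta\to\infty$. The gas starts from the grand-canonical Gibbs measure conditioned on having only small droplets. Baldassarri, Gaudilli\`ere, den Hollander, Nardi, Olivieri and Scoppola proved that, for $\frac32U<\Delta<2U$ and $\Delta<\Theta<\Gamma-(2\Delta-U)$, a larger droplet first appears at time $\ee^{(\Gamma-\Theta+o(1))\beta}$, where $\Gamma$ is the energy of the critical droplet.

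We find the limit law of this time, with its exact normalisation, for every $\Theta>\Delta$. For $\Theta<\Gamma-2U$ the law is exponential with mean $\frac{U\beta}{4\pi N}\,\ee^{\Gamma\beta}/|\Lb|$, where $N$ is the number of protocritical shapes. This differs from the anticipated prefactor, which has $\Delta$ in the place of $U$. The bound $\Gamma-2U$ is optimal, because beyond it the initial configuration contains supercritical droplets. When these are also excluded at the start, we obtain a sharp exponential law in the whole metastable region $U<\Delta<2U$, $\Delta<\Theta<\Gamma$. The proofs match a test function with a weak Poincar\'e inequality and need no estimate of relaxation times.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Background}

A supersaturated gas remains a vapour until a fluctuation assembles a droplet that is large enough to grow. This paper determines the law of the waiting time for the two-dimensional lattice gas under Kawasaki dynamics, at low temperature and low density, in a volume that is exponentially large in the inverse temperature $\beta$. Since the dynamics is \emph{conservative}, each particle of the droplet must be brought in from the gas, and so the problem is not local.

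Den Hollander, Olivieri and Scoppola \cite{dHOS} identified the critical droplet and its energy $\Gamma$ in a model where particles interact only inside a fixed box. Sharp asymptotics for a fixed box with open boundary are due to Bovier, den Hollander and Nardi \cite{BdHN}. For a large torus $\Lb$ there are two earlier results. Bovier, den Hollander and Spitoni \cite{BdHS} give the \emph{mean} nucleation time as $[1+o(1)]\frac{\Delta\beta}{4\pi N}\ee^{\Gamma\beta}/|\Lb|$, with $N$ the number of protocritical shapes. They work in the canonical ensemble and start from the last-exit-biased distribution of potential theory. Baldassarri, Gaudilli\`ere, den Hollander, Nardi, Olivieri and Scoppola \cite{Hom}, building on \cite{Ideal,Drop}, start from the \emph{restricted Gibbs measure}. They obtain the nucleation time up to a factor $\ee^{o(\beta)}$, together with the tube of typical trajectories. They also suggest that the prefactor of \cite{BdHS} could be recovered in their setting by combining \cite{BGM} with bounds on local relaxation times. To our knowledge, neither the prefactor nor the limit law has been found for this initial measure.

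Our contributions are the following.
\begin{enumerate}
\item In the setting of \cite{Hom} we prove an exponential law and compute the prefactor. It equals $U\beta/4\pi N$, not $\Delta\beta/4\pi N$.
\item We find the exact range of volumes in which this law holds, which is larger than the range in \cite{Hom}. We also find the limit law in all larger volumes, including two threshold volumes where it is not exponential.
\item Starting from strictly subcritical droplets, we prove a sharp exponential law throughout the metastable region, with no further condition on the parameters.
\end{enumerate}

The proofs use no result of \cite{Ideal,Drop,Hom}. The lower bound on the nucleation time comes from a test function and the spectral representation of exit times (see \cite{AB}). A logarithmic profile for the last particle already appears in \cite{BdHS}; our test function has a different cut-off and a different geometry. The upper bound comes from a weak Poincar\'e inequality in the sense of \cite{RW}, which we prove with weighted random paths as in \cite{BK,DS}. The main observation is that adding a particle at a random distant site hardly changes the law of the gas. We can therefore build a droplet one particle at a time without ever following the relaxation of the gas around it.

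\subsection{Kawasaki dynamics}

\paragraph{$\bullet$ Hamiltonian and generator.}
Let $\Lb$ be the discrete two-dimensional torus of side $\lfloor\ee^{\Theta\beta/2}\rfloor$, so that $|\Lb|\sim\ee^{\Theta\beta}$. A configuration is the set $\eta\subset\Lb$ of occupied sites. Its energy $H(\eta)$ is $-U$ times its number of \emph{bonds}, i.e., of pairs of neighbouring particles. A \emph{move} takes one particle to a vacant neighbouring site. Kawasaki dynamics is the Markov chain $(X(t))_{t\ge0}$ with generator
\[
(\mathcal Lf)(\eta)=\sum_{\eta'}\ee^{-\beta[H(\eta')-H(\eta)]_+}\,[f(\eta')-f(\eta)],
\]
where $\eta'$ runs over the configurations obtained from $\eta$ by one move. Fix $\Delta\in(U,2U)$ and put
\[
E(\eta)=H(\eta)+\Delta|\eta|,\qquad w(\eta)=\ee^{-\beta E(\eta)}.
\]
The dynamics is reversible with respect to $w$. For a set $\cY$ of configurations, let $\mu_\cY$ be the probability measure on $\cY$ proportional to $w$, and let $\tau_{\cY^c}=\inf\{t\ge0\colon X(t)\notin\cY\}$.

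\paragraph{$\bullet$ Protocritical and subcritical droplets.}
Put
\[
\epsilon=2U-\Delta,\qquad \ell_c=\lceil U/\epsilon\rceil,\qquad n=\ell_c(\ell_c-1),
\]
\[
\Gamma=2(\ell_c+1)U-(n+2)\epsilon,\qquad \Gamma'=\Gamma-\epsilon .
\]
Then $\Gamma$ is the energy $E$ of the critical droplet: an $(\ell_c-1)\times\ell_c$ quasi-square with one particle attached to it and one further particle nearby. Note that $\ell_c\ge3$ if and only if $\Delta>\frac32U$.

A \emph{cluster} is a connected component of a configuration, and a cluster of size one is a \emph{free particle}. A finite subset of $\Z^2$ is \emph{optimal} if no set of the same size has more bonds. Following \cite{BdHN}, a \emph{$U$-path} is a finite sequence of moves along which $H$ never exceeds its initial value by more than $U$. Let $\cU$ be the collection of sets that can be reached by a $U$-path from some $(\ell_c-1)\times\ell_c$ quasi-square, of either orientation, with one particle attached. The optimal members of $\cU$ are the \emph{protocritical droplets}. Let $\cD$ contain one translate of each protocritical droplet, and let $\cM$ contain one translate of each optimal set of size $n+2$. Put
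\[
N=|\cD|,\qquad M=|\cM|.
\]
We consider two restricted ensembles, given by
\begin{align*}
\cR&=\{\eta\colon \text{every cluster of $\eta$ has size at most } n+2\},\\
\cS&=\{\eta\colon \text{every cluster of $\eta$ has size at most $n$ or belongs to }\cU\}.
\end{align*}
The set $\cR$ is the one used in \cite{Hom}. It admits the droplets in $\cM$, which lie beyond the energy barrier. The smaller set $\cS$ stops at the protocritical droplets.

\subsection{Main theorems}

We say that $\tau$ is \emph{asymptotically exponential with rate} $\kappa=\kappa(\beta)$ under $P$ if for every $\delta>0$ there is a $c>0$ such that, for all large $\beta$,
\begin{equation}\label{eq:AE}
\ee^{-(1+\delta)t}-\ee^{-c\beta}\le P(\kappa\tau>t)\le \ee^{-(1-\delta)t}+\ee^{-c\beta}\qquad\forall\,t\ge0 .
\end{equation}
In particular, $\kappa\tau$ then converges in law to an exponential random variable with mean one.

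For the largest volumes we need one more constant. For $C\in\cM$ and a site $y$ that is neither in nor next to $C$, let $\nu_C(y)$ be the number of moves of $C\cup\{y\}$ that do not increase $H$ and produce a connected set. Put $M'=\sum_{C,y}\nu_C(y)$, which is a positive integer. The three rates that occur are
\[
\kappa_1=\frac{4\pi N\,|\Lb|\,\ee^{-\Gamma\beta}}{\min\{U,\Gamma-\Theta\}\,\beta},\qquad
\kappa_2=\frac{4\pi M\,|\Lb|\,\ee^{-\Gamma'\beta}}{(\Gamma'-\Theta)\,\beta},\qquad
\kappa_3=M'\,|\Lb|\,\ee^{-\Gamma'\beta}.
\]

\paragraph{$\bullet$ Exit time from $\cR$.}

\begin{theorem}{\bf [Sharp nucleation time]}\label{thm:R}
Let $\Delta\in(\frac32U,2U)$. Under $P_{\mu_\cR}$, the time $\tau_{\cR^c}$ is asymptotically exponential with rate
\begin{itemize}
\item[\rm(a)] $\kappa_1=\dfrac{4\pi N}{U\beta}\,|\Lb|\,\ee^{-\Gamma\beta}$ if $\Delta<\Theta<\Gamma-2U$;
\item[\rm(b)] $\kappa_2$ if $\Gamma-2U<\Theta<\Gamma'$;
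\item[\rm(c)] $\kappa_3$ if $\Theta>\Gamma'$.
\end{itemize}
\end{theorem}

Two values of $\Theta$ remain. For $C\in\cM$, consider the random walk on the sites that are neither in nor next to $C$ which jumps to each such neighbour at rate $1$ and is killed at rate $\nu_C(\cdot)$. Let $h_{C,y}(t)$ be the probability that this walk, started at $y$, is alive at time $t$. Put
\[
\psi(t)=\int_0^t\sum_{C,y}\nu_C(y)\,h_{C,y}(s)\,\mathrm ds .
\]

\begin{theorem}{\bf [Threshold volumes]}\label{thm:thr}
Let $\Delta\in(\frac32U,2U)$ and $t>0$.
\begin{itemize}
\item[\rm(a)] If $\Theta=\Gamma-2U$, then
\[
\lim_{\beta\to\infty}P_{\mu_\cR}(\kappa_2\tau_{\cR^c}>t)=\exp\big[-M(1-\ee^{-t/M})\big],\qquad
\lim_{\beta\to\infty}P_{\mu_\cR}(\kappa_1\tau_{\cR^c}>t)=\ee^{-M-t}.
\]
\item[\rm(b)] If $\Theta=\Gamma'$, then $\lim_{\beta\to\infty}P_{\mu_\cR}(\tau_{\cR^c}>t)=\ee^{-\psi(t)}$.
\end{itemize}
\end{theorem}

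\paragraph{$\bullet$ Exit time from $\cS$.}

\begin{theorem}{\bf [The whole metastable region]}\label{thm:S}
Let $\Delta\in(U,2U)$ and $\Delta<\Theta<\Gamma$. Under $P_{\mu_\cS}$, the time $\tau_{\cS^c}$ is asymptotically exponential with rate $\kappa_1$.
\end{theorem}

\begin{remark}
The proofs use only the definition of $N$, but its value is explicit. If $\ell_c=2$, then $N=6$. For $\ell_c\ge3$, the description in \cite{BdHN} (see also \cite[Section 1.3]{BdHS}) says that the protocritical droplets are the optimal sets of size $n+1$ obtained from an $\ell_c\times\ell_c$ square or an $(\ell_c-1)\times(\ell_c+1)$ rectangle by removing sites from the outermost layer. The removed sites form hooks at the corners, and at each corner there are $m$ possible hooks of size $m$. Hence
\[
N=\sum_{k=1}^4\binom4k\left[\binom{\ell_c+k-2}{2k-1}+2\binom{\ell_c+k-3}{2k-1}\right],
\]
which gives $22,68,181$ for $\ell_c=3,4,5$; cf.\ \cite{BN} for counts of this type. The expression $\frac13\ell_c^2(\ell_c^2-1)$ quoted in \cite{BdHS} is too large: for $\ell_c=3$ it equals $24$, while there are only $22$ optimal shapes of size $7$.
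\end{remark}

\subsection{Conclusion}

{\bf 1.} Since $2\Delta-U>2U$ when $\Delta>\frac32U$, the range of Theorem~\ref{thm:R}(a) strictly contains that of \cite[Theorem 1.1]{Hom}. That theorem follows from \eqref{eq:AE} by taking $t$ exponentially small or exponentially large in $\beta$. Our range cannot be enlarged. For $\Theta>\Gamma-2U$ the exit time has exponent $\Gamma'-\Theta<\Gamma-\Theta$, and at $\Theta=\Gamma-2U$ the law is a mixture on two time scales. For $\Theta\le\Delta$ the torus is empty with probability bounded away from zero.

\medskip\noindent
{\bf 2.} The appearance of $U$ in the prefactor can be understood as follows. The factor $\beta$ is the logarithmic resistance met by the last particle on its way to a protocritical droplet. If this journey starts at the interparticle distance $\ee^{\Delta\beta/2}$, the resistance is $\Delta\beta/4\pi$. There is a cheaper route: the last particle first approaches the bare quasi-square to distance $\ee^{U\beta/2}$, and only then is the protocritical droplet completed. Only the rest of the journey takes place at the top of the barrier, and its resistance is $U\beta/4\pi$. The statement in \cite{BdHS} concerns a mean, in another ensemble and from another initial law, so there is no formal contradiction. We expect $U$ to be the correct constant there too, but we do not prove this.

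\medskip\noindent
{\bf 3.} The exponential laws also hold from a typical \emph{fixed} initial configuration. Indeed, with $\phi(t)=P_\mu(\kappa\tau>t)$, reversibility gives
\[
\sum_\eta\mu(\eta)\big[P_\eta(\kappa\tau>t)-\ee^{-t}\big]^2=\phi(2t)-2\ee^{-t}\phi(t)+\ee^{-2t}\to0 .
\]
They therefore hold for every initial law with a bounded density with respect to the restricted ensemble. The mean exit time is infinite, since the empty configuration has positive probability.

\medskip\noindent
{\bf 4.} We do not study what happens after the exit. For $\Theta<\Gamma-(2\Delta-U)$, \cite[Theorem 1.2]{Hom} states that with high probability the droplet reaches a size diverging with $\beta$ within a further time $\ee^{(2\Delta-U+\delta)\beta}$, for any $\delta>0$. For small $\delta$ this is $o(1/\kappa_1)$, so that later time has the same limit law as $\tau_{\cR^c}$.

\paragraph{Outline.}
Section~\ref{sec:def} collects notation and elementary estimates. Section~\ref{sec:low} constructs the test functions for the lower bounds, and Section~\ref{sec:up} proves the inequalities for the upper bounds. Section~\ref{sec:laws} combines them, and treats $\Theta\ge\Gamma'$ by a direct argument.

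\section{Definitions and notations}\label{sec:def}

\begin{definition}\mbox{}
\begin{itemize}
\item[1.] The parameter $\delta>0$ is fixed and as small as needed, and $\beta$ is large. The letter $c$ denotes positive constants that may depend on $U,\Delta,\Theta,\delta$ and may change from line to line. Constants in $O(\cdot)$ depend on neither $\beta$ nor $\delta$. The integer $L$ is large and depends only on $\ell_c$. We put $\rho=\ee^{-\Delta\beta}$.
\item[2.] Sets of small diameter in $\Lb$ are identified with subsets of $\Z^2$. Distances are Euclidean. We write $A\cup u$ for $A\cup\{u\}$. We write $d(A)$ for the shortest diagonal of a rectangle containing $A$. A move changes $d$ by at most $1$.
\item[3.] We write $A\sqsubset\eta$ if $A$ is a union of clusters of $\eta$. We say that $\xi$ \emph{avoids} $A$ if no particle of $\xi$ is in or next to $A$. The number of clusters of $\eta$ of size $n+2$ is $K(\eta)$, and $\cR_k=\cR\cap\{K=k\}$.
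\item[4.] The set $\cY$ is either $\cR$ or $\cS$, and $\mu=\mu_\cY$. \emph{Whenever $\cY=\cR$ we assume that $\ell_c\ge3$.} An \emph{edge} is an unordered pair $\{\eta,\eta'\}$ of configurations that differ by a move. Its \emph{conductance} is $\mathsf c(\eta,\eta')=[w(\eta)\wedge w(\eta')]/\sum_{\zeta\in\cY}w(\zeta)$. The Dirichlet form is
\[
\cE(f)=\sum_{\{\eta,\eta'\}}\mathsf c(\eta,\eta')\,[f(\eta)-f(\eta')]^2,
\]
where the sum runs over all edges, including those that leave $\cY$. For $\cZ\subset\cY$, we denote by $\cF(\cZ)$ the set of functions with values in $[0,1]$ that vanish outside $\cZ$.
\end{itemize}
\end{definition}

\subsection{Geometry and energy of droplets}

Let $p(A)$ be $2|A|$ minus the number of bonds of $A$, i.e., half the perimeter. Then $E(A)=Up(A)-\epsilon|A|$. Put
\[
p_k=\lceil2\sqrt k\rceil,\qquad E_k=Up_k-\epsilon k,\qquad q(p)=\lfloor p^2/4\rfloor .
\]
Thus $p_k\le p$ if and only if $k\le q(p)$. We have $q(2\ell_c-1)=n$ and $p_{n+1}=p_{n+2}=2\ell_c$, so that
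\begin{equation}\label{eq:E}
E_1=\Delta,\quad E_n=\Gamma-(2\Delta-U),\quad E_{n+1}=\Gamma-\Delta,\quad E_{n+2}=\Gamma-2U=\Gamma'-\Delta .
\end{equation}
The increments $q(p+1)-q(p)=\lceil p/2\rceil$ are non-decreasing, so $q$ is convex, and they are at most $\ell_c-1$ for $p\le2\ell_c-2$. The definition of $\ell_c$ gives $(\ell_c-1)\epsilon<U$. We will use the following two facts:
\begin{gather}
p_k+p_m\ge p_{k+m}+1\qquad\text{for }k,m\ge1,\label{eq:sub}\\
k,m\ge2\ \text{ and }\ p_k+p_m\le2\ell_c+1\quad\Longrightarrow\quad k+m\le n.\label{eq:split}
\end{gather}
The first holds because $2\sqrt k+2\sqrt m\ge2\sqrt{k+m}+1$. In the second, $p_k,p_m\ge3$. This forces $\ell_c\ge3$, and convexity gives $k+m\le q(3)+q(2\ell_c-2)=n+3-\ell_c\le n$.

Part (a) of the next lemma is classical \cite{HH}.

\begin{lemma}\label{lem:geo}\mbox{}
\begin{itemize}
\item[\rm(a)] $p(A)\ge p_{|A|}$, with equality if and only if $A$ is optimal. An optimal set is connected and meets each row and each column in an interval.
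\item[\rm(b)] Two optimal sets of size at least $2$ that differ by a move have the same circumscribed rectangle.
\item[\rm(c)] Every disconnected set $A$ with $|A|=n+1$ and $p(A)\le2\ell_c+1$ belongs to $\cU$.
\item[\rm(d)] If $\ell_c\ge3$, then every $D\in\cD$ is contained in an optimal set of size $n+2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A row or column with $m\ge1$ particles carries at most $m-1$ bonds, with equality exactly when they form an interval. So if $A$ meets $i$ rows and $j$ columns, then $p(A)\ge i+j\ge p_{|A|}$, and $p(A)=i+j$ exactly when all its rows and columns are intervals. The value $p_k$ is attained by adding particles one at a time, row after row, through the sequence of squares and quasi-squares. Optimal sets are connected by \eqref{eq:sub}.

(b) Suppose that $C'$ arises from $C$ by a move $u\to v$, say a horizontal one. The rows of $C$ are intervals, so $u$ is the only horizontal neighbour of $v$ in $C$. Since $C'$ is connected, $v$ has a vertical neighbour in $C\setminus u$. By symmetry, so has $u$. Hence $C$ and $C'$ meet the same columns and the same rows.

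(c) Split $A$ into two non-empty parts with no bond between them. By \eqref{eq:split}, one part is a single particle. The other has size $n$ and half-perimeter at most $2\ell_c-1$, so it is an $(\ell_c-1)\times\ell_c$ quasi-square. The free particle can be reached by detaching a particle attached to this quasi-square and moving it, which is a $U$-path.

(d) A rectangle with $n+1$ sites and half-perimeter $2\ell_c$ has both sides at least $2$. Each move of it breaks at least two bonds, so it is not in $\cU$. Hence $D$ is not a rectangle, and two consecutive rows of $D$ are different overlapping intervals. Some vacant site therefore has two neighbours in $D$, and filling it keeps $p=2\ell_c$.
\end{proof}

\begin{lemma}\label{lem:en}\mbox{}
\begin{itemize}
\item[\rm(a)] $E_k>\Delta$ for $2\le k\le n+1$, and also for $k=n+2$ if $\ell_c\ge3$.
\item[\rm(b)] $E_k+\Delta<\Gamma$ for $1\le k\le n$.
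\item[\rm(c)] Let $G$ consist of $j$ clusters, each of size at most $n+1$, and let $|G|\ge n+2$. Then $E(G)\ge\Gamma+(j-2)U$. If $E(G)=\Gamma$, then $|G|=n+2$ and $G$ consists of two optimal clusters.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $E_k-\Delta=U(p_k-2)-\epsilon(k-1)$, so it suffices to show that $k-1\le(\ell_c-1)(p_k-2)$. For $k\le n$ this follows from $k-1\le q(p_k)-q(2)$. For $k=n+1$ it reads $n\le2(\ell_c-1)^2$, which is true. For $k=n+2$ it reads $n+1\le2(\ell_c-1)^2$, which is true when $\ell_c\ge3$.

(b) We have $n+1-k\le q(2\ell_c-1)-q(p_k-1)\le(\ell_c-1)(2\ell_c-p_k)$. Therefore $E_{n+1}-E_k=U(2\ell_c-p_k)-\epsilon(n+1-k)>0$.

(c) First let $m\le k\le n+1$ with $k+m\ge n+2$. We claim that $E_k+E_m\ge\Gamma$, with equality only if $k+m=n+2$. For $k=n+1$ this follows from (a). Otherwise $2\le m\le k\le n$. Then $p_k,p_m\le2\ell_c-1$, and $P=p_k+p_m-2\ell_c-2\ge0$ by \eqref{eq:split}. By convexity,
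\[
k+m\le q(2\ell_c-1)+q(P+3)\le n+2+(\ell_c-1)P .
\]
Hence $E_k+E_m-\Gamma=UP-\epsilon(k+m-n-2)\ge[U-(\ell_c-1)\epsilon]P$. This is positive unless $P=0$, and in that case $k+m=n+2$.

For $j\ge3$ cluster sizes $k_1,\dots,k_j$ we show by induction that $\sum_iE_{k_i}\ge\Gamma+(j-2)U$. If $k_1+k_2\le n+1$, replace these two sizes by their sum. This lowers $\sum_iE_{k_i}$ by at least $U$, by \eqref{eq:sub}. Otherwise $E_{k_1}+E_{k_2}\ge\Gamma$, and each of the other $j-2$ terms is at least $\Delta>U$.
\end{proof}

\subsection{The restricted ensembles}

Membership of $\cY$ is decided cluster by cluster. So, for $A\in\cY$ and any function $F$,
\begin{equation}\label{eq:palm}
\sum_{\eta\colon A\sqsubset\eta}\mu(\eta)F(\eta)=w(A)\sum_{\xi\text{ avoids }A}\mu(\xi)F(\xi\cup A).
\end{equation}
In particular $\mu(A\sqsubset\eta)\le w(A)$. Summing over the clusters that contain a given site $u$ and using Lemma~\ref{lem:en}(a), we get
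\begin{equation}\label{eq:dens}
\mu(u\in\eta)\le\rho\,[1+o(1)],\qquad \mu(u\in\eta,\ u\text{ is not free})=o(\rho).
\end{equation}
Hence $\xi\sim\mu$ avoids a given set $A$ with probability $1-O(|A|\rho)$. Next, let $G$ and $G'$ differ by a move, and let $\xi\in\cY$ avoid both. Then
\begin{equation}\label{eq:cond}
\mathsf c(\xi\cup G,\xi\cup G')=\mu(\xi)\,[w(G)\wedge w(G')] .
\end{equation}
So all edges of this form together have conductance at most $w(G)\wedge w(G')$. Finally, on sets of bounded size $E$ takes finitely many values, so a strict inequality for $E$ holds with a margin $c$.

\subsection{Two bounds on exit times}

For $\cZ\subset\cY$ put $\phi_\cZ(t)=P_\mu(\tau_{\cZ^c}>t)$.

\begin{lemma}\label{lem:spec}\mbox{}
\begin{itemize}
\item[\rm(a)] For every non-zero $f\in\cF(\cZ)$, we have $\phi_\cZ(t)\ge\mu(f^2)\exp[-t\,\cE(f)/\mu(f^2)]$.
\item[\rm(b)] Suppose that $\mu(f^2)\le\cE(f)/\kappa+\gamma$ for all $f\in\cF(\cZ)$, where $\kappa,\gamma>0$. Then $\phi_\cZ(t)\le\gamma+\phi_\cZ(t_0)\,\ee^{-\kappa(t-t_0)}$ for $t\ge t_0\ge0$.
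\end{itemize}
\end{lemma}

\begin{proof}
Let $T_t$ be the semigroup of the process killed on leaving $\cZ$. It is self-adjoint in $L^2(\cZ,\mu)$, preserves positivity, and has Dirichlet form $\cE$. Thus $\phi_\cZ(t)=\langle1,T_t1\rangle\ge\langle f,T_tf\rangle$, and (a) follows from Jensen's inequality for the spectral measure of $f$. For (b), take $f=T_{t/2}1\in\cF(\cZ)$. Then $\phi_\cZ(t)=\mu(f^2)$ and $\phi_\cZ'(t)=-\cE(f)\le-\kappa[\phi_\cZ(t)-\gamma]$.
\end{proof}

\section{Lower bound}\label{sec:low}

In this section we construct the test functions for Lemma~\ref{lem:spec}(a). For $r$ exponentially large in $\beta$, let $g_r$ equal $0$ on $[0,L]$ and $1$ on $[r,\infty]$, and put $g_r(s)=\ln(s/L)/\ln(r/L)$ in between. For a connected set $C$ of size at most $n+2$,
\begin{equation}\label{eq:grad}
\sum_{u\to v}\big[g_r(d(C\cup v))-g_r(d(C\cup u))\big]_+^2\le\frac{2\pi+o(1)}{\ln r},
\end{equation}
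where the sum is over ordered pairs of neighbouring sites. To see this, place $C$ at the origin. The circumscribed rectangle of $C\cup u$ has sides $|u_1|+O(1)$ and $|u_2|+O(1)$. So a step of $u$ parallel to the $i$-th axis changes $\ln d(C\cup u)$ by at most $(|u_i|+O(1))/|u|^2$. Each pair of neighbours contributes in at most one direction, and $\sum_{1\le|u|\le2r}[|u|^{-2}+O(|u|^{-3})]=2\pi\ln r+O(1)$.

We measure distances with $d$ because it does not change when a particle slides along a side of the droplet. Such moves occur at rate $1$, and would otherwise affect the constant.

\subsection{Creation of a supercritical droplet}

\begin{proposition}\label{prp:f1}
Let $\cY=\cS$ and $\Delta<\Theta<\Gamma$. There is an $f_1\in\cF(\cS)$ with $\mu(f_1\ne1)\le\ee^{-c\beta}$ and $\cE(f_1)\le[1+O(\delta)]\kappa_1$.
\end{proposition}

\begin{proof}
Let $r^2=\ee^{(\min\{U,\Gamma-\Theta\}-\delta)\beta}$. With $\min\emptyset=\infty$, define
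\[
d_1(\eta)=\min\{d(A)\colon A\subset\eta,\ |A|=n+2\},\qquad f_1(\eta)=1_\cS(\eta)\,g_r(d_1(\eta)).
\]
There are $O(|\Lb|s^{2(j-1)})$ sets $G$ that consist of $j$ clusters of size at most $n+1$ and have $d(G)\le s$. If $\eta\in\cS$ and $d_1(\eta)<r$, then the clusters that meet a minimising set form a set $G\sqsubset\eta$ with $|G|\ge n+2$ and $d(G)=O(r)$. By Lemma~\ref{lem:en}(c),
\[
\mu(f_1\ne1)\le\sum_{j=2}^{n+2}O\big(|\Lb|\,r^{2(j-1)}\ee^{-(\Gamma+(j-2)U)\beta}\big)=O\big(|\Lb|r^2\ee^{-\Gamma\beta}\big)=O(\ee^{-\delta\beta}).
\]

To bound $\cE(f_1)$, consider a move $u\to v$ from $\eta$ to $\eta'$ with $f_1(\eta)<f_1(\eta')$. Then $\eta'\in\cS$ and $d_1(\eta')>L$. Hence $d_1(\eta)>L-1$, and all clusters of $\eta$ have size at most $n+1$.

\medskip\noindent\emph{Case 1: $\eta\notin\cS$.}
Then $\eta$ has a cluster $B\notin\cU$ of size $n+1$, and no other particle lies within distance $3$ of $B$. The move must take $B$ to a set $B'\sqsubset\eta'$. Suppose that both $p(B)$ and $p(B')$ are at most $2\ell_c+1$. Then $B'\in\cU$, because $\eta'\in\cS$ if $B'$ is connected, and by Lemma~\ref{lem:geo}(c) if it is not. This gives $B\in\cU$, a contradiction. So one of $B,B'$ has energy at least $E_{n+1}+2U=\Gamma+\epsilon$. By \eqref{eq:cond}, these edges contribute $O(|\Lb|\ee^{-(\Gamma+\epsilon)\beta})=o(\kappa_1)$.

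\medskip\noindent\emph{Case 2: $\eta\in\cS$.}
Now $d_1(\eta)<r$ and $d_1(\eta)<d_1(\eta')\le d_1(\eta)+1$. Let $A$ be a minimising set for $\eta$. It must contain $u$. Let $G$ be the union of the clusters of $\eta$ that meet $A$ or contain a neighbour of $v$, and let $G'$ be $G$ after the move. Then $\eta\setminus G$ avoids $G$ and $G'$, so \eqref{eq:cond} applies. The set $G$ has $j$ clusters with $2\le j\le n+5$, and $d(G)=d_1(\eta)+O(1)$. Therefore
\[
f_1(\eta')-f_1(\eta)=O(1/d(G)).
\]
Summing over dyadic ranges of $d(G)$, we see that $\sum_Gd(G)^{-2}=O(|\Lb|\beta r^{2(j-2)})$ for each $j$. By Lemma~\ref{lem:en}(c), the edges with $j\ge3$ contribute $O(|\Lb|\beta\ee^{-(\Gamma+\delta)\beta})$. Those with $j=2$ and $E(G)\vee E(G')>\Gamma$ contribute $O(|\Lb|\beta\ee^{-(\Gamma+c)\beta})$. Both amounts are $o(\kappa_1)$.

For the remaining edges $E(G')\le E(G)=\Gamma$. By Lemma~\ref{lem:en}(c), $G=A$ and $G$ consists of two optimal clusters. They are more than $3$ apart, since $d(G)>L-1$. If the cluster of $u$ had size at least $2$, then it would remain optimal after the move, and would keep its circumscribed rectangle by Lemma~\ref{lem:geo}(b). This would give $d_1(\eta')\le d(G')=d(G)=d_1(\eta)$, which is false. So $u$ is free. The other cluster $D$ is optimal, has size $n+1$ and lies in $\cU$, so it is protocritical. Moreover
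\[
0<f_1(\eta')-f_1(\eta)\le g_r(d(D\cup v))-g_r(d(D\cup u)).
\]
By \eqref{eq:cond} and \eqref{eq:grad}, these edges contribute at most
\[
N|\Lb|\,\ee^{-\Gamma\beta}\,\frac{2\pi+o(1)}{\ln r}=[1+O(\delta)]\kappa_1 .\qedhere
\]
\end{proof}

\subsection{Growth of a droplet that is present at the start}

\begin{proposition}\label{prp:f2}
Let $\cY=\cR$ and $\Gamma-2U\le\Theta<\Gamma'$.
\begin{itemize}
\item[\rm(a)] There is an $f_2\in\cF(\cR)$ with $\mu(f_2\ne1)\le\ee^{-c\beta}$ and $\cE(f_2)\le[1+O(\delta)]\kappa_2$.
\item[\rm(b)] The edges inside $\cR$ along which $K$ changes have total conductance $o(\kappa_2)$.
\item[\rm(c)] For fixed $k\ge0$, $\cE(f_21_{\cR_k})\le[1+O(\delta)]\,[\mu(K=k-1)+o(1)]\,\kappa_2$.
\end{itemize}
\end{proposition}

\begin{proof}
For a move $u\to v$ from $\eta$ to $\eta'\in\cR$, let $G'$ be the union of the clusters of $\eta'$ that contain a neighbour of $u$, and let $G$ be $G'$ before the move. These sets have bounded diameter. The configuration $\xi=\eta'\setminus G'=\eta\setminus G$ avoids both. Call the move \emph{costly} if $|G'|\ge n+2$ and $G'$ has no cluster of size $n+2$. By Lemma~\ref{lem:en}(c) and \eqref{eq:cond}, costly moves have total conductance $O(|\Lb|\ee^{-\Gamma\beta})=o(\kappa_2)$.

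(a) Let $r^2=\ee^{(\Gamma'-\Theta-\delta)\beta}$. Let $d_2(\eta)$ be the minimum of $d(C\cup y)$ over the clusters $C$ of $\eta$ of size $n+2$ and the particles $y\in\eta\setminus C$. Put $f_2=1_\cR\,g_r(d_2)$. By \eqref{eq:palm} and \eqref{eq:dens},
\[
\mu(f_2\ne1)=O\big(|\Lb|\ee^{-E_{n+2}\beta}r^2\rho\big)=O(\ee^{-\delta\beta}).
\]
Consider a move that is not costly and has $f_2(\eta)<f_2(\eta')$. Then $\eta'\in\cR$ and $d_2(\eta')>L$. Consequently, either $|G'|\le n+1$ or $G'$ is a single cluster of size $n+2$. In both cases $\eta\in\cR$. Let $(C,y)$ be a minimising pair for $\eta$, so that $d(C\cup y)<r$.

Suppose first that $C$ is not a cluster of $\eta'$. Then $C\subset G$, so $C=G$, $y\in\xi$, and $G'$ is a cluster of size $n+2$. We have $d(G\cup y)<d_2(\eta')\le d(G'\cup y)$. By Lemma~\ref{lem:geo}(b), one of $G,G'$ is not optimal. The increment of $f_2$ is $O(1/d(G\cup y))$. Summing over $G,G',y$ with \eqref{eq:cond} and \eqref{eq:dens}, we get a contribution $O(|\Lb|\beta\rho\,\ee^{-(E_{n+2}+U)\beta})=o(\kappa_2)$.

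Suppose next that $C$ is still a cluster of $\eta'$. Then $y=u$, since $d_2$ increases. These edges contribute at most
\begin{equation}\label{eq:main2}
\sum_C\sum_{u\to v}\mu(C\sqsubset\eta,\ u\in\eta\setminus C)\,\big[g_r(d(C\cup v))-g_r(d(C\cup u))\big]_+^2,
\end{equation}
where $C$ runs over the connected subsets of $\Lb$ of size $n+2$. The probability is at most $w(C)\rho[1+o(1)]$, and $\sum_Cw(C)\sim M|\Lb|\ee^{-E_{n+2}\beta}$. By \eqref{eq:E} and \eqref{eq:grad}, the sum is at most $[1+O(\delta)]\kappa_2$.

(b) Let $K(\eta)>K(\eta')$. Either the move is costly, or $G$ has at least two clusters of size $n+2$. In the latter case $E(G)\ge2E_{n+2}>\Gamma'$ by Lemma~\ref{lem:en}(a), and \eqref{eq:cond} gives the claim.

(c) By (b), we may ignore the edges between $\cR_k$ and $\cR\setminus\cR_k$. For the others we repeat (a), with the extra condition $K(\eta)=k$ in \eqref{eq:main2}. By \eqref{eq:palm}, applied to $C\cup u$ when $u$ is free, and by \eqref{eq:dens}, the probability is now at most $w(C)\rho\,[\mu(K=k-1)+o(1)]$.
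\end{proof}

\section{Upper bound}\label{sec:up}

In this section we prove the inequalities that are needed in Lemma~\ref{lem:spec}(b).

\begin{proposition}\label{prp:wp}
The following hold uniformly in $f\in\cF(\cY)$.
\begin{itemize}
\item[\rm(a)] If $\cY=\cS$ and $\Delta<\Theta<\Gamma$, or if $\cY=\cR$ and $\Delta<\Theta\le\Gamma-2U$, then
\[
\mu(f^2)\le[1+O(\delta)]\,\cE(f)/\kappa_1+\ee^{-c\beta}.
\]
\item[\rm(b)] If $\cY=\cR$ and $\Gamma-2U<\Theta<\Gamma'$, then $\mu(f^2)\le[1+O(\delta)]\,\cE(f)/\kappa_2+\ee^{-c\beta}$.
\item[\rm(c)] If $\cY=\cR$ and $\Theta=\Gamma-2U$, then $\mu(Kf^2)\le[1+O(\delta)]\,M\cE(f)/\kappa_2+\ee^{-c\beta}$.
\end{itemize}
\end{proposition}

Fix $f\in\cF(\cY)$. Let $\xi$ have law $\mu$, and let $x$ be uniform in $\Lb$. For a finite and possibly random set $A\subset\Z^2$, with $\xi,x,A$ independent, put
\[
\|f\|_A=\mathbb E\big[f(\xi\cup(x+A))^2\big]^{1/2}.
\]
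Then $\|f\|_\emptyset^2=\mu(f^2)$, while $\|f\|_A=0$ if $A$ contains a connected set that is larger than the clusters allowed in $\cY$. We will pass from the first situation to the second in a bounded number of steps.

Let $z_s$ be uniform in the annulus $\mathbb A_s=\{z\in\Z^2\colon s/2\le|z|\le s\}$. These variables are independent of each other and of $\xi,x$. Throughout this section
\[
R^2=\ee^{(\Delta+\delta)\beta},\qquad r^2=\ee^{(U+\delta)\beta},\qquad \ee^{c\beta}\le s\le R .
\]
Since $\Theta>\Delta$ and $\delta$ is small, $R$ is much smaller than the side of the torus. All the deterministic sets and sites chosen below lie in $[-L+1,L-1]^2$.

\subsection{Adding particles}

\begin{lemma}\label{lem:add}\mbox{}
\begin{itemize}
\item[\rm(a)] If $A$ is independent of $z_R$, then $\|f\|_{A\cup z_R}=\|f\|_A+O(\ee^{-c\beta})$.
\item[\rm(b)] Let $C\in\cY$ be connected with $|C|\ge2$. If $|\Lb|w(C)$ and $|\Lb|w(C)\rho s^2$ are exponentially large in $\beta$, then $\|f\|_{C\cup z_s}=\|f\|_\emptyset+O(\ee^{-c\beta})$.
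\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal B\subset\cY$ be a family of sets of bounded size, all with the same weight $w_0$. Let $B$ be uniform in $\mathcal B$ and independent of $\xi$. The event that $\xi$ avoids $B$ has probability $1-O(\rho)$. By \eqref{eq:palm}, the law of $\xi\cup B$ restricted to this event has density
\[
W(\eta)=\frac{|\{B\in\mathcal B\colon B\sqsubset\eta\}|}{w_0|\mathcal B|}
\]
with respect to $\mu$. Thus $\mu(W)=1-O(\rho)$. If $B_1,B_2\sqsubset\eta$, then $B_1\cap B_2$ consists of their common clusters, and $B_1\cup B_2\sqsubset\eta$ has weight $w_0^2/w(B_1\cap B_2)$. Hence $\mu(W^2)\le1+V$, where $V$ is the expectation of $1/w(B_1\cap B_2)$ on the event that two independent copies $B_1,B_2$ of $B$ have a common cluster and are both unions of clusters of $B_1\cup B_2$. By Cauchy--Schwarz, the law of $\xi\cup B$ is within $O((V+\rho)^{1/2})$ of $\mu$ in total variation.

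For (a), condition on $x$ and $A$ and take $B=\{x+z_R\}$. Then $V=1/(\rho|\mathbb A_R|)=O(\ee^{-\delta\beta})$. For (b), take $B=x+(C\cup z_s)$. Two copies can share the droplet, the free particle or both, so
\[
V\le\frac1{|\Lb|w(C)}+\frac1{|\Lb|\rho}+\frac1{|\Lb|\,|\mathbb A_s|\,w(C)\rho}=O(\ee^{-c\beta}).
\]
Both claims follow because $0\le f\le1$.
\end{proof}

\subsection{Moving particles}

We first construct a random lattice path that spreads out as evenly as possible. In this subsection $b$ denotes a pair of neighbouring sites of $\Z^2$, which we call a \emph{link}. Let $C$ be optimal and let $v\notin C$. Choose a uniform point in the unit square centred at $z_s$, and follow the straight segment from this point to the origin. Record the centres of the unit squares visited, until the first one that lies in $[-L,L]^2$. From there, continue along the boundary of this box and then horizontally to $v$, without meeting $C$. This is possible because the rows of $C$ are intervals. We obtain a self-avoiding path $\omega$ from $z_s$ to $v$ with $O(s)$ steps.

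Put $\alpha_b=1$ for links inside $[-L,L]^2$. For any other link, let $2\pi\alpha_b$ be the angle under which the common side of the two unit squares is seen from the origin. Then
\begin{equation}\label{eq:ray}
\mathbb P(b\in\omega)\le[1+O(1/s)]\,\alpha_b,\qquad \sum_{b\in\omega}\alpha_b\le\frac{\ln s}{2\pi}+O(1).
\end{equation}
The first bound holds because the starting point is uniform on a subset of the annulus $\{s/2-1\le|z|\le s+1\}$ that fills a fraction $1-O(1/s)$ of it. For the second, let $\varphi$ be the direction of the segment. It crosses vertical sides at the distances $h=(i+\frac12)/|\cos\varphi|$ from the origin, with $i\le s+1$. Each of these sides is seen under the angle $|\cos\varphi|/h+O(h^{-2})$, so their angles add up to at most $\cos^2\varphi\,\ln s+O(1)$. In the same way the horizontal sides give at most $\sin^2\varphi\,\ln s+O(1)$.

\begin{lemma}\label{lem:move}
Let $C\in\cY$ be optimal and let $v\notin C$.
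\begin{itemize}
\item[\rm(a)] There are numbers $\cE_C(f)\ge0$ such that
\[
\big|\|f\|_{C\cup z_s}-\|f\|_{C\cup v}\big|\le\left(\frac{\ln s+O(1)}{2\pi|\Lb|\,w(C)\rho}\,\cE_C(f)\right)^{1/2}+O(\ee^{-c\beta}).
\]
If $|C|=1$, then $\cE_C(f)\le\ee^{2\delta\beta}\cE(f)$. If $C$ runs over sets of one size $\ge2$, no two of which are translates, then $\sum_C\cE_C(f)\le\cE(f)$.
\item[\rm(b)] If $|C|\ge2$, then
\[
\big|\|f\|_{C\cup z_r\cup z_R}-\|f\|_{C\cup z_r\cup v}\big|\le\left(\frac{O(\beta)\,\cE(f)}{|\Lb|\,w(C)\rho^2r^2}\right)^{1/2}+O(\ee^{-c\beta}).
\]
\item[\rm(c)] If $A,A'\subset[-L+1,L-1]^2$ differ by a move, then
\[
\big|\|f\|_{A\cup z_r}-\|f\|_{A'\cup z_r}\big|\le\left(\frac{O(1)\,\cE(f)}{|\Lb|\,[w(A)\wedge w(A')]\,\rho r^2}\right)^{1/2}+O(\ee^{-c\beta}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) and (b) together. In (a) let $Y=\emptyset$. In (b) let $Y=\{z_r\}$ and $s=R$. Put
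\[
F(u)=f\big(\xi\cup(x+(C\cup Y\cup u))\big).
\]
For a link $b=\{u,u'\}$ within distance $R+1$ of the origin, call $(x,\xi,Y,b)$ \emph{admissible} if:
\begin{itemize}
\item[(i)] $b$ is disjoint from $C\cup Y$, and $\xi$ avoids $x+(C\cup Y\cup b)$;
\item[(ii)] within distance $3R$ of $x$, the configuration $\xi$ has no cluster of size $|C|$ if $|C|\ge2$, and at most $\ee^{2\delta\beta}-1$ particles if $|C|=1$;
\item[(iii)] in case (b), $\xi$ has no particle within distance $r$ of $x$.
\end{itemize}
Let $\mathcal G$ be the event that this holds for all $b\in\omega$. Condition (i) fails somewhere on $\omega$ with probability $O(R\rho+1/r)$. Condition (ii) fails with probability $O(R^2\ee^{-E_{|C|}\beta})$ if $|C|\ge2$, and $O(\ee^{-\delta\beta})$ if $|C|=1$. Condition (iii) fails with probability $O(r^2\rho)$. By Lemma~\ref{lem:en}(a), $\mathbb P(\mathcal G^c)=O(\ee^{-c\beta})$.

Write $\nabla_b=|F(u)-F(u')|$ if $(x,\xi,Y,b)$ is admissible, and $\nabla_b=0$ otherwise. On $\mathcal G$, Cauchy--Schwarz gives
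\[
[F(z_s)-F(v)]^2\le\Big(\sum_{b\in\omega}\alpha_b\Big)\sum_{b\in\omega}\frac{\nabla_b^2}{\alpha_b}.
\]
Since $\omega$ is independent of $(x,\xi,Y)$, \eqref{eq:ray} yields
\[
\mathbb E\big[(F(z_s)-F(v))^2\,1_{\mathcal G}\big]\le\frac{\ln s+O(1)}{2\pi}\ \mathbb E\sum_b\nabla_b^2 .
\]
Each admissible quadruple defines an edge, namely the pair of configurations that appear in $F(u)$ and $F(u')$. By \eqref{eq:cond}, its conductance is at least $\mu(\xi)w(C)\rho^{1+|Y|}$. Let $\cE_C(f)$ be the sum, over admissible quadruples, of this edge's conductance times $\nabla_b^2$. Then
\[
\mathbb E\sum_b\nabla_b^2\le\frac{\cE_C(f)}{|\Lb|\,w(C)\rho\,(\rho|\mathbb A_r|)^{|Y|}} .
\]

It remains to count the quadruples that define a given edge. The edge determines the link $x+b$ and the set $\xi\cup(x+(C\cup Y))$ of particles that do not move. The set $x+C$ is a cluster of the latter. Suppose that a second quadruple, with data $x'$ and $C'$ where $|C'|=|C|$, defines the same edge. Then $x'+C'$ is also such a cluster, and it lies within distance $3R$ of $x$. If $|C|\ge2$, then (ii) forces $x'+C'=x+C$, so $C'=C$ and $x'=x$. After that, (iii) determines $Y$, and hence $\xi$. So each edge is counted at most once, even when $C$ varies as in (a). If $|C|=1$, then (ii) leaves at most $\ee^{2\delta\beta}$ choices for $x'$. Parts (a) and (b) now follow from the triangle inequality in $L^2$, since $0\le F\le1$.

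For (c), discard the event that $\xi$ has a particle within distance $r+1$ of $x$, which has probability $O(r^2\rho)$. Otherwise the edge between $\xi\cup(x+(A\cup z_r))$ and $\xi\cup(x+(A'\cup z_r))$ has conductance $\mu(\xi)\rho[w(A)\wedge w(A')]$. The position of the move determines $x$, and then the edge determines $z_r$ and $\xi$. Summing over $x,z_r,\xi$ gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{prp:wp}}

\paragraph{Part (a).}
Write $A\approx A'$ if, uniformly in $f$,
\[
\big|\|f\|_A-\|f\|_{A'}\big|\le O(\ee^{-c\beta})\Big[1+\big(\ee^{\Gamma\beta}\cE(f)/|\Lb|\big)^{1/2}\Big].
\]
This relation is transitive, and the right-hand side is $O(\ee^{-c\beta})[1+(\cE(f)/\kappa_1)^{1/2}]$. Put $s^2=\ee^{(\min\{U,\Gamma-\Theta\}+\delta)\beta}$.

\medskip\noindent\emph{Step 1: $\emptyset\approx D\cup z_s$ for every $D\in\cD$.}
If $\Theta>\Gamma-U$, this is Lemma~\ref{lem:add}(b), because $|\Lb|w(D)\sim\ee^{(\Theta-\Gamma+\Delta)\beta}$ and $|\Lb|w(D)\rho s^2\sim\ee^{\delta\beta}$.

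Now let $\Theta\le\Gamma-U$, so that $s=r$. Fix a $U$-path to $D$ from a set $Q\cup v$, where $Q$ is an $(\ell_c-1)\times\ell_c$ quasi-square and $v$ is next to $Q$. Fix optimal sets $Q_1\subset Q_2\subset\dots\subset Q_n=Q$ with $|Q_k|=k$.

\emph{Building the quasi-square.} Since $x$ is uniform, $\|f\|_{Q_1}=\|f\|_{\{z_R\}}$, and so $\emptyset\approx Q_1$ by Lemma~\ref{lem:add}(a). By Lemma~\ref{lem:en}(b), $w(Q_k)\rho\ge\ee^{-(\Gamma-c)\beta}$ for $k\le n$, with $c$ independent of $\delta$. Lemmas~\ref{lem:add}(a) and \ref{lem:move}(a) therefore give
\[
Q_k\approx Q_k\cup z_R\approx Q_{k+1},\qquad 1\le k<n .
\]

\emph{Bringing the last particle to distance $r$.} The same two lemmas, with Lemma~\ref{lem:move}(a) used once for each of the radii $R$ and $r$, give
\[
Q\approx Q\cup z_R\approx Q\cup v\approx Q\cup z_r .
\]

\emph{Completing the protocritical droplet.} By \eqref{eq:E}, $w(Q)\rho^2r^2=\ee^{-(\Gamma-\delta)\beta}$. Lemmas~\ref{lem:add}(a) and \ref{lem:move}(b) give
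\[
Q\cup z_r\approx Q\cup z_r\cup z_R\approx Q\cup v\cup z_r .
\]
Every set $A$ on the $U$-path has $E(A)\le E_{n+1}+U$, so $w(A)\rho r^2\ge\ee^{-(\Gamma-\delta)\beta}$. Applying Lemma~\ref{lem:move}(c) to each move of the path, we get $Q\cup v\cup z_r\approx D\cup z_r$. This completes Step 1.

\medskip\noindent\emph{Step 2: beyond the barrier.}
For each $D\in\cD$ we choose a site $v_D$ next to $D$. If $\cY=\cS$, then any choice gives $\|f\|_{D\cup v_D}=0$. If $\cY=\cR$, choose $v_D$ such that $D^+=D\cup v_D$ is optimal, which is possible by Lemma~\ref{lem:geo}(d). Let $v'$ be a site next to $D^+$. Since $w(D^+)\rho=\ee^{-\Gamma'\beta}$ and $\Gamma'<\Gamma$, we have $D^+\approx D^+\cup z_R\approx D^+\cup v'$, and $\|f\|_{D^+\cup v'}=0$.

\medskip\noindent\emph{Step 3: crossing the barrier.}
Apply Lemma~\ref{lem:move}(a) to the pairs $(D,v_D)$, and pick $D\in\cD$ with $\cE_D(f)\le\cE(f)/N$. Since $w(D)\rho=\ee^{-\Gamma\beta}$, Steps 1 and 2 give
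\begin{align*}
\|f\|_\emptyset&\le\left(\frac{\ln s+O(1)}{2\pi N|\Lb|\ee^{-\Gamma\beta}}\,\cE(f)\right)^{1/2}+O(\ee^{-c\beta})\big[1+(\cE(f)/\kappa_1)^{1/2}\big]\\
&\le[1+O(\delta)]\,(\cE(f)/\kappa_1)^{1/2}+O(\ee^{-c\beta}).
\end{align*}
Squaring, and using $(a+a')^2\le(1+\delta)a^2+(1+1/\delta)a'^2$, proves (a).

\paragraph{Parts (b) and (c).}
Put $s^2=\ee^{(\Gamma'-\Theta+\delta)\beta}\le R^2$. For $C\in\cM$ and $v$ next to $C$ we have $\|f\|_{C\cup v}=0$ and $w(C)\rho=\ee^{-\Gamma'\beta}$. Squaring Lemma~\ref{lem:move}(a) and summing over $C$ gives
\begin{equation}\label{eq:sumC}
\sum_{C\in\cM}\|f\|_{C\cup z_s}^2\le[1+O(\delta)]\,M\cE(f)/\kappa_2+\ee^{-c\beta}.
\end{equation}
If $\Theta>\Gamma-2U$, then Lemma~\ref{lem:add}(b) applies, and each term on the left equals $\mu(f^2)+O(\ee^{-c\beta})$. This proves (b).

If $\Theta=\Gamma-2U$, then $s=R$, and each term equals $\|f\|_C^2+O(\ee^{-c\beta})$ by Lemma~\ref{lem:add}(a). Let $K_C(\eta)$ be the number of clusters of $\eta$ that are translates of $C$. By \eqref{eq:palm}, $\mu(K_Cf^2)\le|\Lb|w(C)\|f\|_C^2\le\|f\|_C^2$. The expected number of non-optimal clusters of size $n+2$ is $O(\ee^{-U\beta})$. So (c) follows from \eqref{eq:sumC}. \qed

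\section{Limit laws}\label{sec:laws}

\subsection{Exponential laws below $\Gamma'$ and the exit from $\cS$}

Theorem~\ref{thm:S} follows by inserting Propositions~\ref{prp:f1} and \ref{prp:wp}(a) into Lemma~\ref{lem:spec}, with $t_0=0$. In the same way, Theorem~\ref{thm:R}(b) follows from Propositions~\ref{prp:f2}(a) and \ref{prp:wp}(b).

The upper bound in Theorem~\ref{thm:R}(a) follows from Proposition~\ref{prp:wp}(a) and Lemma~\ref{lem:spec}(b). For the lower bound, note that $\cS\subset\cR$ and $\mu_\cR(\,\cdot\mid\cS)=\mu_\cS$. Hence
\begin{equation}\label{eq:RS}
P_{\mu_\cR}(\tau_{\cR^c}>t)\ge\mu_\cR(\cS)\,P_{\mu_\cS}(\tau_{\cS^c}>t).
\end{equation}
By \eqref{eq:E} and \eqref{eq:palm},
\begin{equation}\label{eq:muS}
\mu_\cR(K\ge1)=O\big(|\Lb|\ee^{-(\Gamma-2U)\beta}\big),\qquad \mu_\cR(\cR_0\setminus\cS)=O\big(|\Lb|\ee^{-(\Gamma-\Delta)\beta}\big).
\end{equation}
Both are exponentially small for $\Theta<\Gamma-2U$. So \eqref{eq:RS} and Theorem~\ref{thm:S} complete the proof of Theorem~\ref{thm:R}(a). \qed

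\subsection{The first threshold}

We prove Theorem~\ref{thm:thr}(a). Let $\cY=\cR$ and $\Theta=\Gamma-2U$. By \eqref{eq:palm} and \eqref{eq:dens}, the $j$-th factorial moment of $K$ converges to $M^j$ for each $j$. Hence
\[
\mu(K=k)\to\varpi_k=\ee^{-M}M^k/k!,\qquad \varpi_{k-1}/\varpi_k=k/M,
\]
where $\varpi_{-1}=0$. Apply Lemma~\ref{lem:spec} with $\cZ=\cR_k$. For the lower bound use Proposition~\ref{prp:f2}(c). For the upper bound, which is trivial if $k=0$, use Proposition~\ref{prp:wp}(c). Since $\delta$ is arbitrary, we obtain
\[
\phi_{\cR_k}(t/\kappa_2)\to\varpi_k\,\ee^{-kt/M}.
\]
At every time, the law of the process killed on leaving $\cR$ is bounded above by $\mu$. So, by Proposition~\ref{prp:f2}(b), the expected number of changes of $K$ before time $\tau_{\cR^c}\wedge(t/\kappa_2)$ tends to zero. As $K$ is tight,
\[
\phi_\cR(t/\kappa_2)\to\sum_{k\ge0}\varpi_k\,\ee^{-kt/M}=\exp\big[-M(1-\ee^{-t/M})\big].
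\]

For the second limit, note that $\kappa_1/\kappa_2\to0$. Use Proposition~\ref{prp:wp}(a) and Lemma~\ref{lem:spec}(b) with $t_0=T/\kappa_2$, and let first $\beta\to\infty$, then $T\to\infty$ and $\delta\downarrow0$. This gives $\limsup\phi_\cR(t/\kappa_1)\le\ee^{-M-t}$. The second estimate in \eqref{eq:muS} shows that $\mu_\cR(\cS)\to\varpi_0=\ee^{-M}$. So \eqref{eq:RS} and Theorem~\ref{thm:S} give the matching lower bound. \qed

\subsection{The second threshold and beyond}

Let $\cY=\cR$ and $\Theta\ge\Gamma'$. Put $a=|\Lb|\ee^{-\Gamma'\beta}$ and $\phi=\phi_\cR$. We show that, uniformly in $0\le t\le\beta$,
\begin{equation}\label{eq:ode}
\phi'(t)=-a\,\psi'(t)\,\phi(t)+O(a\,\ee^{-c\beta}).
\end{equation}

\paragraph{Exit moves.}
By reversibility,
\[
-\phi'(t)=\sum_{\eta\in\cR}\ \sum_{\eta'\notin\cR}\mathsf c(\eta,\eta')\,P_\eta(\tau_{\cR^c}>t),
\]
where the sum is over edges. For such a move $u\to v$, let $G$ be the union of the clusters of $\eta$ that contain a neighbour of $v$, and let $G'$ be $G$ after the move. Then $|G|\ge n+3$. If $G$ has no cluster of size $n+2$, then $E(G)\ge\Gamma$ by Lemma~\ref{lem:en}(c). Otherwise $E(G)\ge E_{n+2}+\Delta=\Gamma'$, with equality only if $G$ consists of an optimal cluster of size $n+2$ and a free particle. The moves with $E(G)\vee E(G')>\Gamma'$ have total conductance $O(a\ee^{-c\beta})$. The others are the translates of the moves counted by $\nu_C(y)$. By \eqref{eq:cond}, \eqref{eq:dens} and translation invariance,
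\begin{equation}\label{eq:flux}
-\phi'(t)=a\sum_{C,y}\nu_C(y)\sum_\xi\mu(\xi)\,P_{\xi\cup C\cup y}(\tau_{\cR^c}>t)+O(a\,\ee^{-c\beta}).
\end{equation}

\paragraph{Decoupling from the gas.}
Consider first the set $C\cup y$ on its own. Every $u\in C$ has at least two neighbours in $C$, because $p(C\setminus u)\ge p_{n+1}=p(C)$. A vacant site $v$ next to $u$ has at most one neighbour in $C\setminus u$, by Lemma~\ref{lem:geo}(a). So the move $u\to v$ has rate at most $\ee^{-U\beta}$, unless $u$ has exactly two neighbours and $v$ is next to both $C\setminus u$ and $y$. In that case $C\setminus u$ is optimal, hence connected, and the move is one of those counted by $\nu_C(y)$. Thus, apart from moves of total rate $O(\ee^{-U\beta})$, the droplet stays fixed and $y$ performs the killed walk that defines $h_{C,y}$. Killing corresponds to an exit from $\cR$.

Run this walk, and independently run Kawasaki dynamics from $\xi\sim\mu$, killed on leaving $\cR$. As long as both are alive and no particle of the second process is within distance $3$ of the droplet or the walker, their union has the rates of Kawasaki dynamics, apart from the slow moves just described. The law of the second process is bounded above by $\mu$ at all times, and each particle jumps at a bounded rate. By \eqref{eq:dens}, the two processes come within distance $3$ before time $t$ with probability $O((1+t)\rho)$. The probability that the walker travels a quarter of the side of the torus by time $\beta$ is also exponentially small. Hence, for $t\le\beta$,
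\[
\sum_\xi\mu(\xi)\,P_{\xi\cup C\cup y}(\tau_{\cR^c}>t)=\phi(t)\,h_{C,y}(t)+O(\ee^{-c\beta}).
\]
Together with \eqref{eq:flux} this proves \eqref{eq:ode}.

\paragraph{Integration.}
Since $\psi$ is increasing and $\phi(0)=1$, \eqref{eq:ode} gives
\[
\phi(t)=\ee^{-a\psi(t)}+O(at\,\ee^{-c\beta}),\qquad 0\le t\le\beta .
\]
If $\Theta=\Gamma'$, then $a\to1$, and Theorem~\ref{thm:thr}(b) follows. If $\Theta>\Gamma'$, then $\kappa_3=aM'$ is exponentially large. Since $\psi(t)=M't[1+O(t)]$ as $t\downarrow0$, we get
\[
\phi(t/\kappa_3)=\ee^{-[1+o(1)]t}+O(\beta\ee^{-c\beta})\qquad\text{uniformly in }0\le t\le\beta .
\]
This is \eqref{eq:AE} for $t\le\beta$. For $t>\beta$ the lower bound in \eqref{eq:AE} is trivial when $c\le1$, and the upper bound follows because $\phi$ is non-increasing. This proves Theorem~\ref{thm:R}(c). \qed

\end{document}
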